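\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\GC}{\mathcal G}
\newcommand{\HC}{\mathcal H}
\newcommand{\LC}{\mathcal L}
\newcommand{\OC}{\mathcal O}
\newcommand{\PC}{\mathcal P}
\newcommand{\SC}{\mathcal S}
\newcommand{\TC}{\mathcal T}
\newcommand{\UC}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\CB}{\mathbf C}
\newcommand{\NB}{\mathbf N}
\newcommand{\ZB}{\mathbf Z}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
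\newcommand{\SR}{{}^*\!R}
\newcommand{\pf}{\noindent{\bf Proof }\ }
\newcommand{\hal}{\unskip\nobreak\hfil\penalty50\hskip10pt\hbox{}\nobreak
  \hfill\vrule height 5pt width 6pt depth 1pt\par\vskip 2mm}

\begin{document}

\title[A short proof of a character bound]{A short proof of a character bound
for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov, Liebeck, Shalev and Tiep proved that
$|\chi(g)| \le f(r)\chi(1)^{\alpha(L)}$ whenever $\chi$ is an irreducible character
of a finite group of Lie type of rank $r$ in good characteristic, and the centralizer
of $g$ lies in a split Levi subgroup $L$. We give a short proof of this theorem in its
full generality. We expand $\chi$ on the unipotent elements in Fourier transforms of
nilpotent orbits, and estimate the coefficients using the orthogonality of Green
functions. The classification of the irreducible characters and the theorems on
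unipotent supports and wave front sets, on which the original proof rests, are not used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If $\chi$ is an irreducible character of a finite group $G$ and $g \in G$, then the
{\it character ratio} $\chi(g)/\chi(1)$ is an eigenvalue of the random walk on $G$
driven by the conjugacy class of $g$. Estimates for these ratios therefore control mixing
times and covering numbers, and they also bear on word maps and generation problems.
Especially effective are the {\it exponential} estimates
$|\chi(g)| \le c\,\chi(1)^{\alpha}$, in which $\alpha<1$ depends on $g$ but not on $\chi$.

For symmetric groups, estimates of this kind begin with Fomin and Lulov \cite{FL}, and
were put in essentially optimal form by Larsen and Shalev \cite{LarS}. For groups of Lie
type, the bounds of Gluck \cite{Gl} and of Larsen, Shalev and Tiep \cite{LST} were
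followed by a theorem of Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST}, whose
exponent is explicit and is sharp for general linear groups. Our purpose is to give a
simpler proof of that theorem.

To state it, let $\GC$ be a connected reductive group over an algebraically closed field
of characteristic $p>0$, with a Frobenius endomorphism $F$. Algebraic groups are denoted
by script letters and their groups of $F$-fixed points by the corresponding italic
letters, so that $G = \GC^F$. Following \cite{BLST}, a {\it split} Levi subgroup is an
$F$-stable Levi complement $\LC$ in a proper $F$-stable parabolic subgroup
$\PC = \UC\LC$, where $\UC$ is the unipotent radical. Put
\[
\alpha(L) := \max \left\{ \frac{\dim u^{\LC}}{\dim u^{\GC}} \;:\;
1 \ne u \in L \mbox{ unipotent} \right\},
\]
with $\alpha(L):=0$ when $\LC$ is a torus. Thus $0 \le \alpha(L) \le 1$.

\begin{thm}[{\cite[Theorem 1.1]{BLST}}]\label{main}
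There is a function $f:\N \to \N$ with the following property. Suppose that $[\GC,\GC]$
is simple of rank $r$, that $p$ is good for $\GC$, and that $\LC$ is a split Levi
subgroup. If $g \in G$ satisfies $\CB_G(g) \le L$, then
\[
|\chi(g)| \le f(r)\,\chi(1)^{\alpha(L)} \qquad \mbox{for all } \chi \in \Irr(G).
\]
\end{thm}

As in \cite{BLST}, this is a quick consequence of a bound for the Harish-Chandra
restriction $\SR^G_L(\chi)$, the character of $L$ on the $U$-fixed vectors of a module
affording $\chi$.

\begin{thm}\label{restr}
There is a function $f:\N \to \N$ such that, for $\GC$ and $\LC$ as in Theorem
$\ref{main}$ and for all $\chi \in \Irr(G)$, the character $\rho = \SR^G_L(\chi)$
satisfies $\rho(1) \le f(r)\,\chi(1)^{\alpha(L)}$.
\end{thm}

The proof in \cite{BLST} splits $\rho$ into irreducible constituents, bounds their number
by Harish-Chandra theory, and compares their degrees with $\chi(1)$ by means of wave front
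sets. It draws on the uniqueness theorems for unipotent supports and wave front sets
\cite{Lu92,Ge,Ta}, and on the formula for the leading term of a degree polynomial, which
rests on Lusztig's classification of $\Irr(G)$ \cite{Lu84}. It also needs Alvis--Curtis
duality, a theorem on the supports of the duals of generalized Gelfand--Graev characters,
and a vanishing theorem of Achar and Aubert \cite{AA}. Taylor and Tiep \cite{TT} have
extended Theorem \ref{main} to non-split Levi subgroups in many cases; their work relies
on the same argument for split ones.

We use none of these results, and we never decompose $\rho$. Instead we identify unipotent
elements with nilpotent ones, and write $\chi$ there as the Fourier transform of a function
$\nu$ on the nilpotent cone. Let $d$ be the largest dimension of an orbit on which $\nu$
is not identically zero. We prove three facts.
\begin{enumerate}[\rm(a)]
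\item On orbits of dimension $d$, the values of $q^{d/2}\nu$ are non-negative integers
(Proposition \ref{lead}).
\item The function $\nu_L$ that plays the same role for $\rho$ lives on $\LC$-orbits of
dimension at most $\alpha(L)d$ (Proposition \ref{descent}).
\item The sum of $\nu$, or of $\nu_L$, over an orbit $\OC$ is $O(q^{(\dim \OC)/2})$
(Proposition \ref{sums}).
\end{enumerate}
Now $\chi(1)$ is the sum of all the values of $\nu$, and $\rho(1)$ is the sum of all the
values of $\nu_L$. So (a) and (c) give $\chi(1) \gg q^{d/2}$, while (b) and (c) give
$\rho(1) \ll q^{\alpha(L)d/2}$.

\begin{rem}\label{rems}
{\em (i) Apart from the structure theory of nilpotent orbits and the basic properties of
Deligne--Lusztig characters, we quote two facts about Green functions, namely (Q4) and
(Q5) below. They are not elementary, as they rest on Springer theory and character
sheaves. But they belong to the foundations of the results cited in the original proof,
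and neither of them concerns irreducible characters or relates $L$ to $G$.

(ii) The passage from $\chi(g)$ to $\rho(1)$, and the plan of comparing the orbits
attached to $\rho$ and to $\chi$, are taken from \cite{BLST}. The function $\nu$ is
modelled on the local character expansion of Howe and Harish-Chandra \cite{HC}, and (a)
is the analogue of a theorem of M{\oe}glin and Waldspurger \cite{MW}. Its proof combines
Kawanaka's construction \cite{Ka85} with a slice computation of Lusztig
\cite[\S2]{Lu92}; see also \cite{BM,Ta}. Sums over unipotent classes were first treated
through (Q4) by Geck \cite{Ge}. The estimate $\chi(1) \gg q^{d/2}$ is itself known, since
$d$ turns out to be the dimension of the wave front set. What we believe to be new is the
use of the single bound (c) to obtain both this estimate and the one for $\rho(1)$.

(iii) We make no attempt to compute $f$. In particular we do not reprove the separate
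result \cite[Proposition 2.7]{BLST}, which gives an explicit value for it.}
\end{rem}

\section{Fourier expansions of characters}\label{sec:exp}

In this section $\GC$ is {\it standard}. By this we mean that either $\GC = GL_{r+1}$ and
$G$ is $GL_{r+1}(q)$ or $GU_{r+1}(q)$, or else $\GC$ is simple and simply connected of
rank $r$, not of type $A$, and defined over $\F_q$ with $p$ good. We fix $\PC = \UC\LC$ as
in the Introduction, but also allow $\LC = \GC$. We write $a \ll b$ if $|a| \le Cb$ for a
constant $C$ depending only on $r$, and we assume that $q$ is large in terms of $r$.

\subsection{Notation and quoted results}

Let $\fg,\fl,\fu$ be the Lie algebras of $\GC,\LC,\UC$, and let $W$ be the Weyl group of
$\GC$. As $\GC$ is standard, $\fg$ has a non-degenerate invariant symmetric bilinear form
$\kappa$ defined over $\F_q$. Its restriction to $\fl$ is non-degenerate, and
$\fu^\perp = \fl \oplus \fu$. Fix a non-trivial additive character $\psi$ of $\F_q$. For a
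function $\nu$ on $\fg^F$ and a subset $\Sigma \subseteq \fg$, put
\[
\hat\nu(X) := \sum_{Y \in \fg^F} \nu(Y)\,\psi(\kappa(X,Y)), \qquad
\nu(\Sigma) := \sum_{Y \in \Sigma \cap \fg^F} \nu(Y).
\]
We use the same notation for functions on $\fl^F$. If $\mathfrak h$ is an $F$-stable
subspace of $\fg$, then the mean of $\psi(\kappa(X,Y))$ over $X \in \mathfrak h^F$ is $1$
for $Y \in (\mathfrak h^\perp)^F$, and $0$ for all other $Y \in \fg^F$.

A cocharacter $\lambda$ of $\GC$ gives a grading $\fg = \bigoplus_i \fg_i$, and $\kappa$
pairs $\fg_i$ with $\fg_{-i}$. For $i = 1,2$, let $\HC_i$ be the connected unipotent
group generated by the root subgroups of weight at least $i$. Its Lie algebra is
$\fg_{\ge i}$, and $[\HC_1,\HC_1] \le \HC_2$. We need two standard facts.

\begin{enumerate}
\item[(Q1)] {\it Springer isomorphism} \cite[Definition 4.1, Proposition 4.6]{Ta}. There
is an isomorphism, which we call $\log$, from the unipotent variety of $\GC$ to the
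nilpotent cone of $\fg$, commuting with $\GC$ and with $F$. It can be chosen so that, for
each $\lambda$ defined over $\F_q$, it maps $\HC_i$ onto $\fg_{\ge i}$ for $i=1,2$, and
for some constant $c \ne 0$ we have, modulo $\fg_{\ge 3}$,
\[
\log (uv) \equiv \log u + \log v \quad (u,v \in \HC_2), \qquad
\log\, [u,v] \equiv c\,[\log u,\log v] \quad (u,v \in \HC_1).
\]

\item[(Q2)] {\it Dynkin gradings} (\cite[\S\S2, 5]{Ja}, \cite{Pr}, \cite[\S3]{Ta}).
Nilpotent orbits are stable under non-zero scalars, and the tangent space of $e^{\GC}$ at
a nilpotent element $e$ is $[e,\fg]$. If moreover $e \in \fg^F$, there is a cocharacter
$\lambda$ defined over $\F_q$ (the inverse of one associated to $e$) such that
\[
e \in \fg_{-2}, \qquad \ker (\ad\, e) \subseteq \fg_{\le 0}, \qquad
\CB_{\GC}(e) \cap \HC_1 = 1.
\]
\end{enumerate}

The number of nilpotent $\LC$-orbits in $\fl$ is bounded in terms of $r$, and so are the
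orders of the component groups of their centralizers (see \cite{LS}). Hence, by the
Lang--Steinberg theorem, each nilpotent $e \in \fl^F$ with orbit $\OC = e^{\LC}$ satisfies
\begin{equation}\label{count}
q^{\dim \OC} \ll |e^L| \le |\OC^F| \ll q^{\dim \OC}.
\end{equation}

Choose a cocharacter $\gamma$ for which $\fl$ is the zero weight space and $\fu$ is the
sum of the positive weight spaces. For $l \in \LC$ and $X \in \fl$, the cosets $l\,\UC$
and $X + \fu$ are the sets of points that tend to $l$ and to $X$, respectively, under the
action of $\gamma(t)$ as $t \to 0$. Being an equivariant isomorphism, $\log$ preserves
fixed points and limits. It therefore restricts to a Springer isomorphism for $\LC$, and
\begin{equation}\label{coset}
\log (lU) = \log l + \fu^F \qquad \mbox{for unipotent } l \in L.
\end{equation}

For an $F$-stable maximal torus $\TC$ of $\LC$, let $Q_{\TC}$ be the corresponding Green
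function of $L$. It takes integer values. We transport it to $\fl^F$ by $\log$, and give it
the value $0$ on non-nilpotent elements. Write $(a,b) := \sum_{X \in \fl^F} a(X)b(X)$, and
let $N$ be the number of positive roots of $\LC$.

\begin{enumerate}
\item[(Q3)] {\it Deligne--Lusztig characters} \cite[7.2.8, 7.3.4, 7.4.4, 7.6.2]{C}. For
$\theta,\theta' \in \Irr(T)$, the virtual character $R^{\GC}_{\TC}(\theta)$ is the
Harish-Chandra induction of $R^{\LC}_{\TC}(\theta)$, and
$[R^{\GC}_{\TC}(\theta),R^{\GC}_{\TC}(\theta')]_G$ is the number of
$w \in \NB_G(\TC)/T$ with ${}^w\theta = \theta'$. The sum
$\sum_\theta R^{\LC}_{\TC}(\theta)$ equals $|T|\,Q_{\TC} \circ \log$ on unipotent elements
and vanishes elsewhere. Tori that are not $L$-conjugate have orthogonal Green functions,
and $(Q_{\TC},Q_{\TC}) = |\NB_L(\TC):T| \cdot |L:T|$.

\item[(Q4)] {\it Orbits are uniform} \cite[Proposition 1.3]{Ge}. If $\OC$ is an $F$-stable
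nilpotent $\LC$-orbit, then the characteristic function $1_{\OC}$ of $\OC^F$ is a linear
combination of the $Q_{\TC}$.

\item[(Q5)] {\it Fourier transforms of Green functions.} For nilpotent $X \in \fl^F$ we
have $\hat Q_{\TC}(X) = \pm q^N Q_{\TC}(X)$, with a sign independent of $X$.
\end{enumerate}

For large $p$, (Q5) goes back to Springer \cite{Sp} and Kazhdan \cite{Kz}. In our setting
it is a special case of Letellier's theorem \cite[\S6.2]{Le} that the Fourier transform
commutes, up to the factor $\pm q^N$, with Deligne--Lusztig induction from
${\rm Lie}(\TC)$ to $\fl$. Indeed, the characteristic function of $0$ induces to
$Q_{\TC}$, and its Fourier transform, the constant $1$, induces to a function that agrees
with $Q_{\TC}$ on the nilpotent cone.

\subsection{Leading coefficients}

We begin with some geometry.

\begin{lem}\label{slice}
Let $e \in \fg^F$ be nilpotent, let $\OC = e^{\GC}$, choose $\lambda$ as in {\rm (Q2)},
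and put $\Sigma = e + \fg_{\ge -1}$.
\begin{enumerate}[\rm(i)]
\item $q^{\dim \OC} = |H_1|\,|H_2|$.
\item Every nilpotent orbit other than $\OC$ that meets $\Sigma$ has dimension greater
than $\dim \OC$.
\item $(\OC \cap \Sigma)^F$ is a single $H_1$-orbit, of size $|H_1|$.
\end{enumerate}
\end{lem}

\pf (i) We have $[e,\fg] = \ker(\ad\, e)^\perp \supseteq \fg_{\le -1}$. Also $\ad\, e$
lowers degrees by $2$ and is injective on $\fg_{\ge 1}$. Hence
\begin{equation}\label{tangent}
[e,\fg] = \fg_{\le -2} \oplus [e,\fg_{\ge 1}],
\end{equation}
which has dimension $\dim \HC_2 + \dim \HC_1$.

(ii) The action $X \mapsto t^2\Ad(\lambda(t))X$ of the multiplicative group preserves
$\Sigma$ and every nilpotent orbit, and contracts $\Sigma$ to $e$ as $t \to 0$. So a
nilpotent orbit that meets $\Sigma$ contains $\OC$ in its closure.

(iii) The variety $\OC \cap \Sigma$ contains the orbit $e^{\HC_1}$. This orbit is free by
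(Q2), and it is closed, as $\HC_1$ is unipotent. By \eqref{tangent}, the tangent space of
$\OC \cap \Sigma$ at $e$ lies in $[e,\fg] \cap \fg_{\ge -1} = [e,\fg_{\ge 1}]$, which has
dimension $\dim \HC_1$. So $e$ is a smooth point of $\OC \cap \Sigma$, and $e^{\HC_1}$ is
the only irreducible component through it. But the contraction in (ii) preserves every
component, so every component contains $e$. Thus $\OC \cap \Sigma = e^{\HC_1}$. By
freeness, $\Ad(h)e$ is $F$-fixed precisely when $h \in H_1$. \hal

\begin{prop}\label{lead}
Let $\chi \in \Irr(G)$. There is a unique $G$-invariant function $\nu$ on $\fg^F$,
supported on nilpotent elements, such that $\chi(u) = \hat\nu(\log u)$ for all unipotent
$u \in G$. Put
\[
d := \max\{\dim X^{\GC} : \nu(X) \ne 0\}.
\]
Then $q^{d/2}\nu(e)$ is a non-negative integer for each nilpotent $e \in \fg^F$ with
$\dim e^{\GC} = d$.
\end{prop}

\pf (i) Let $\nu$ be any non-zero $G$-invariant function supported on nilpotent elements.
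Define $d$ as above, and let $e \in \fg^F$ be nilpotent with $\dim e^{\GC} = d$. Use the
notation of Lemma \ref{slice}, and set $\psi_e(u) := \psi(\kappa(e,\log u))$ for
$u \in H_2$. Since $\log H_2 = \fg_{\ge 2}^F$ and $\fg_{\ge 2}^\perp = \fg_{\ge -1}$, we
have
\begin{equation}\label{mult}
\frac{1}{|H_2|}\sum_{u \in H_2} \hat\nu(\log u)\,\overline{\psi_e(u)}
= \nu(\Sigma) = |H_1|\,\nu(e),
\end{equation}
the second equality by parts (ii) and (iii) of the lemma. We may choose $e$ with
$\nu(e) \ne 0$, so $\hat\nu \circ \log \ne 0$. Thus $\nu \mapsto \hat\nu \circ \log$ is an
injective linear map from invariant functions on the nilpotent elements to invariant
functions on the unipotent elements. These spaces have the same dimension, so the map is
bijective. This proves the first assertion.

(ii) Now suppose $\hat\nu \circ \log$ is the restriction of $\chi$. As
$\kappa(e,\fg_{\ge 3}) = 0$, (Q1) shows that $\psi_e$ is an $H_1$-invariant linear
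character of $H_2$. By \eqref{mult}, its multiplicity in $\chi|_{H_2}$ is $|H_1|\,\nu(e)$.

Let $\zeta \in \Irr(H_1)$ lie over $\psi_e$, and let $u \in H_1 \smallsetminus H_2$. For
$v \in H_1$ we have
\[
\kappa(e,\log\,[u,v]) = c\,\kappa([e,\log u],\log v).
\]
By (Q2), $[e,\log u]$ has a non-zero component in $\fg_{-1}$, so this expression takes
every value in $\F_q$ as $v$ varies. In particular $\psi_e([u,v]) \ne 1$ for some $v$.
Since $\zeta(u) = \zeta(u^v) = \psi_e([u,v])\zeta(u)$, we get $\zeta(u) = 0$. Therefore
$\zeta(1)^2 = |H_1:H_2|$.

It follows that $|H_1|\,\nu(e)$ is a non-negative integer multiple of $|H_1:H_2|^{1/2}$.
By Lemma \ref{slice}(i), this is the second assertion. \hal

\subsection{Harish-Chandra restriction}

For the rest of the section, fix $\chi$, $\nu$ and $d$ as in Proposition \ref{lead}. Let
$\rho = \SR^G_L(\chi)$, so that
\begin{equation}\label{rho}
\rho(l) = \frac{1}{|U|}\sum_{u \in U}\chi(lu) \qquad (l \in L),
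\end{equation}
and define $\nu_L(Y) := \nu(Y + \fu)$ for $Y \in \fl^F$. If $\LC = \GC$, then
$\rho = \chi$ and $\nu_L = \nu$.

\begin{prop}\label{descent}
\begin{enumerate}[\rm(i)]
\item $\rho(l) = \hat\nu_L(\log l)$ for all unipotent $l \in L$.
\item If $\nu_L(Y) \ne 0$, then $Y$ is nilpotent and $\dim Y^{\LC} \le \alpha(L)\,d$.
\end{enumerate}
\end{prop}

\pf (i) Put $X = \log l$. By \eqref{coset} and \eqref{rho}, and since
$\fu^\perp = \fl \oplus \fu$,
\[
\rho(l) = \frac{1}{|\fu^F|}\sum_{Z \in \fu^F}\hat\nu(X+Z)
= \sum_{Y \in \fl^F}\sum_{Z \in \fu^F}\nu(Y+Z)\,\psi(\kappa(X,Y)) = \hat\nu_L(X).
\]

(ii) There is $Z \in \fu^F$ with $\nu(Y+Z) \ne 0$, and $Y$ is the limit of
$\Ad(\gamma(t))(Y+Z)$ as $t \to 0$. So $Y$ is nilpotent and
$\dim Y^{\GC} \le \dim (Y+Z)^{\GC} \le d$. Write $Y = \log u$ with $u \in L$ unipotent.
Then $\dim Y^{\LC} = \dim u^{\LC} \le \alpha(L)\dim u^{\GC} \le \alpha(L)\,d$. \hal

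\subsection{Orbit sums}

The next result is the only place where the irreducibility of $\chi$ matters.

\begin{prop}\label{sums}
If $\OC$ is an $F$-stable nilpotent $\LC$-orbit in $\fl$, then
$\nu_L(\OC) \ll q^{(\dim \OC)/2}$.
\end{prop}

\pf (i) Fix an $F$-stable maximal torus $\TC$ of $\LC$. For $\theta \in \Irr(T)$, consider
the integer
\[
m_\theta := [\chi,R^{\GC}_{\TC}(\theta)]_G = [\rho,R^{\LC}_{\TC}(\theta)]_L.
\]
Put $M = \sum_\theta m_\theta^2$ and $R = \sum_\theta m_\theta R^{\GC}_{\TC}(\theta)$. By
(Q3) and the Cauchy--Schwarz inequality,
\[
M^2 = [\chi,R]_G^2 \le [R,R]_G
= \sum_{w \in \NB_G(\TC)/T}\ \sum_\theta m_\theta\, m_{{}^w\theta} \le |W|\,M.
\]
Hence $\sum_\theta |m_\theta| \le M \le |W|$. On the other hand, (Q3), Proposition
\ref{descent} and (Q5) give
\[
|L:T|\sum_\theta m_\theta = (\hat\nu_L,Q_{\TC}) = (\nu_L,\hat Q_{\TC})
= \pm q^N(\nu_L,Q_{\TC}).
\]
Since $|L:T| \le (Q_{\TC},Q_{\TC})$, we conclude that
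\begin{equation}\label{coeff}
|(\nu_L,Q_{\TC})| \le |W|\,q^{-N}(Q_{\TC},Q_{\TC}).
\end{equation}

(ii) Let $\TC$ run over representatives of the $L$-classes of $F$-stable maximal tori of
$\LC$; there are at most $|W|$ of these. By (Q4) and orthogonality,
\[
1_{\OC} = \sum_{\TC}\frac{(1_{\OC},Q_{\TC})}{(Q_{\TC},Q_{\TC})}\,Q_{\TC}.
\]
Pair this with $\nu_L$, and apply \eqref{coeff} and then the Cauchy--Schwarz inequality:
\[
|\nu_L(\OC)| \le |W|\,q^{-N}\sum_{\TC}|(1_{\OC},Q_{\TC})|
\le |W|\,q^{-N}|\OC^F|^{1/2}\sum_{\TC}(Q_{\TC},Q_{\TC})^{1/2}.
\]
As $(Q_{\TC},Q_{\TC}) \le |W|\,|L:T| \ll q^{2N}$, the result follows from \eqref{count}.
\hal

We close the section with a small example, which shows that $\nu$ can be negative on the
smaller orbits. This is why Proposition \ref{sums} is needed even to bound $\chi(1)$ from
below.

\begin{exa}
{\em Let $G = GL_2(q)$, with $\log u = u-1$ and $\kappa(X,Y) = {\rm tr}(XY)$. The
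characteristic function of the non-zero nilpotent matrices has Fourier transform $q^2-1$
at $0$, and $-1$ at the other nilpotent matrices. A non-linear $\chi \in \Irr(G)$ takes
the value $\chi(1)-q$ on non-identity unipotent elements. Hence $d=2$, and
\[
\nu(e) = q^{-1} \ \mbox{ for nilpotent } e \ne 0, \qquad \nu(0) = \chi(1)-q+q^{-1}.
\]
In particular $\nu(0)<0$ when $\chi(1) = q-1$.}
\end{exa}

\section{Character bounds: Proof of Theorems \ref{main} and \ref{restr}}

\noindent {\bf Proof of Theorem \ref{restr}.}

(i) Write $\alpha = \alpha(L)$, and suppose first that $\GC$ is standard. If $q$ is bounded
in terms of $r$, then so is $|G|$, and there is nothing to prove. So we may take $q$ large
and use the notation and results of \S\ref{sec:exp}.

We have $\chi(1) = \hat\nu(0) = \sum_{\OC}\nu(\OC)$, summed over the $F$-stable nilpotent
$\GC$-orbits of dimension at most $d$. By Proposition \ref{lead}, $\nu$ is non-negative on
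the orbits of dimension $d$, and $\nu(e) \ge q^{-d/2}$ at some point $e$ of one of them. So
these orbits contribute at least $|e^G|\,q^{-d/2} \gg q^{d/2}$, by \eqref{count}. The
others contribute $O(q^{(d-1)/2})$, by Proposition \ref{sums} with $\LC = \GC$. As $q$ is
large, we obtain
\[
\chi(1) \gg q^{d/2}.
\]
By Proposition \ref{descent}, $\rho(1) = \hat\nu_L(0) = \sum_{\OC}\nu_L(\OC)$, now summed
over the $F$-stable nilpotent $\LC$-orbits of dimension at most $\alpha d$. Hence
Proposition \ref{sums} yields
\[
\rho(1) \ll q^{\alpha d/2} \ll \chi(1)^{\alpha}.
\]
Thus the theorem holds for standard groups, with a constant $f_0(r)$ say.

\smallskip
(ii) The general case follows from a simple observation. Let $\pi: S \to G$ be a
homomorphism of finite groups with $|G:\pi(S)\ZB(G)| \le m$, and let $V$ be an irreducible
$G$-module. Then $V$ is spanned by $m$ translates of any irreducible $S$-submodule $V_1$,
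so $\dim V \le m \dim V_1$. Consequently $V$ is a direct sum of at most $m$ irreducible
$S$-modules.

Let $\SC$ be the simply connected cover of $[\GC,\GC]$, and lift $F$ to $\SC$. As $p$ is
good, $S$ is not a Suzuki or Ree group, so $F$ defines an $\F_q$-structure on $\SC$ for
some $q$. The isogeny $\SC \times \ZB(\GC)^\circ \to \GC$ has a kernel of order at most
$|\ZB(\SC)| \le r+1$. By the Lang--Steinberg theorem, the observation therefore applies to
$S \to G$ with $m = r+1$. The map $\SC \to \GC$ matches up split Levi subgroups and is
bijective on unipotent elements, so it changes neither $U$ nor $\alpha$. Summing over the
irreducible $S$-summands of $V$, we see that the bound for $S$ implies the bound for $G$,
at the cost of a factor $r+1$.

If $\SC$ is not of type $A$, then it is standard and we are done. Otherwise $S$ is
$SL_{r+1}(q)$ or $SU_{r+1}(q)$, and the observation applies in the same way to its
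inclusion in the standard group $GL_{r+1}(q)$ or $GU_{r+1}(q)$. So each irreducible
$S$-module $V_1$ lies in an irreducible module $V$ for the larger group with
$\dim V \le (r+1)\dim V_1$, and by (i),
\[
\dim \CB_{V_1}(U) \le \dim \CB_V(U) \le f_0(r)(\dim V)^{\alpha}
\le (r+1)f_0(r)(\dim V_1)^{\alpha}.
\]
In all cases we may take $f(r) = (r+1)^2f_0(r)$. \hal

\vspace{2mm}
\noindent {\bf Proof of Theorem \ref{main}.}

This step is the argument of \cite[Proposition 2.1]{BLST}. Since $\CB_G(g) \le L$, we have
$g \in L$ and $\CB_U(g) = 1$. So $g$ has $|U|$ distinct conjugates under $U$. They all lie
in $gU$, and hence they fill this coset. By \eqref{rho}, which holds for any $\GC$, we get
$\chi(g) = \rho(g)$. Theorem \ref{restr} now gives
$|\chi(g)| \le \rho(1) \le f(r)\,\chi(1)^{\alpha(L)}$. \hal

\begin{thebibliography}{99}

\bibitem{AA} P.N. Achar and A.-M. Aubert, Supports unipotents de faisceaux caract\`eres,
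{\it J. Inst. Math. Jussieu} {\bf 6} (2007), 173--207.

\bibitem{BM} D. Barbasch and A. Moy, Local character expansions,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 30} (1997), 553--567.

\bibitem{BLST} R. Bezrukavnikov, M.W. Liebeck, A. Shalev and P.H. Tiep, Character bounds
for finite groups of Lie type, {\it Acta Math.} {\bf 221} (2018), 1--57; arXiv:1707.03896.

\bibitem{C} R.W. Carter, {\it Finite Groups of Lie Type: Conjugacy Classes and Complex
Characters}, Wiley, 1985.

\bibitem{FL} S. Fomin and N. Lulov, On the number of rim hook tableaux,
{\it Zap. Nauchn. Sem. POMI} {\bf 223} (1995), 219--226.

\bibitem{Ge} M. Geck, On the average values of the irreducible characters of finite groups
of Lie type on geometric unipotent classes, {\it Doc. Math.} {\bf 1} (1996), 293--317.

\bibitem{Gl} D. Gluck, Character value estimates for non-semisimple elements,
{\it J. Algebra} {\bf 155} (1993), 221--237.

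\bibitem{HC} Harish-Chandra, {\it Admissible Invariant Distributions on Reductive $p$-adic
Groups}, University Lecture Series {\bf 16}, Amer. Math. Soc., 1999.

\bibitem{Ja} J.C. Jantzen, Nilpotent orbits in representation theory, in {\it Lie Theory},
Progr. Math. {\bf 228}, Birkh\"auser, 2004, 1--211.

\bibitem{Ka85} N. Kawanaka, Generalized Gelfand--Graev representations and Ennola duality,
in {\it Algebraic Groups and Related Topics}, Adv. Stud. Pure Math. {\bf 6},
North-Holland, 1985, 175--206.

\bibitem{Kz} D. Kazhdan, Proof of Springer's hypothesis, {\it Israel J. Math.} {\bf 28}
(1977), 272--286.

\bibitem{LarS} M. Larsen and A. Shalev, Characters of symmetric groups: sharp bounds and
applications, {\it Invent. Math.} {\bf 174} (2008), 645--687.

\bibitem{LST} M. Larsen, A. Shalev and P.H. Tiep, The Waring problem for finite simple
groups, {\it Ann. of Math.} {\bf 174} (2011), 1885--1950.

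\bibitem{Le} E. Letellier, {\it Fourier Transforms of Invariant Functions on Finite
Reductive Lie Algebras}, Lecture Notes in Math. {\bf 1859}, Springer, 2005.

\bibitem{LS} M.W. Liebeck and G.M. Seitz, {\it Unipotent and Nilpotent Classes in Simple
Algebraic Groups and Lie Algebras}, Math. Surveys Monogr. {\bf 180}, Amer. Math. Soc.,
2012.

\bibitem{Lu84} G. Lusztig, {\it Characters of Reductive Groups over a Finite Field},
Ann. of Math. Studies {\bf 107}, Princeton Univ. Press, 1984.

\bibitem{Lu92} G. Lusztig, A unipotent support for irreducible representations,
{\it Adv. Math.} {\bf 94} (1992), 139--179.

\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, Mod\`eles de Whittaker
d\'eg\'en\'er\'es pour des groupes $p$-adiques, {\it Math. Z.} {\bf 196} (1987), 427--452.

\bibitem{Pr} A. Premet, Nilpotent orbits in good characteristic and the Kempf--Rousseau
theory, {\it J. Algebra} {\bf 260} (2003), 338--366.

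\bibitem{Sp} T.A. Springer, Trigonometric sums, Green functions of finite groups and
representations of Weyl groups, {\it Invent. Math.} {\bf 36} (1976), 173--207.

\bibitem{Ta} J. Taylor, Generalized Gelfand--Graev representations in small
characteristics, {\it Nagoya Math. J.} {\bf 224} (2016), 93--167.

\bibitem{TT} J. Taylor and P.H. Tiep, Lusztig induction, unipotent supports, and character
bounds, {\it Trans. Amer. Math. Soc.} {\bf 373} (2020), 8637--8676.

\end{thebibliography}

\end{document}
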